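\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}
\newcommand{\HS}{\mathrm{HS}}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{prop}{Proposition}
\newtheorem*{lemma}{Trace lemma}
\numberwithin{equation}{section}

\title[A short proof of the Archbold--an Huef theorem]
{A short proof of the Archbold--an Huef theorem on strength of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a non-free action of an abelian group $G$ on a space $X$, Archbold and an
Huef proved that $k$-times convergence of orbits, accumulation of measure along
orbits, and multiplicity in the spectrum of $C_0(X)\rtimes G$ all count the same
thing. We prove their theorem by a cycle of three elementary inequalities. The
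same inequalities show that the three counts agree without the assumptions that
the limit orbit is locally closed and that its stabiliser is compact.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The theorem}
Throughout, $G$ is an abelian group acting continuously on a space $X$, and both
are second countable, locally compact and Hausdorff. We write $S_x$ for the
stabiliser of $x$. We fix $z\in X$ and a sequence $(x_n)$ in $X$ such that
\[
S_{x_n}\to S_z \quad\text{in the Fell topology on the closed subgroups of } G.
\]
There are three ways to measure how strongly the orbits $G\cdot x_n$ approach $z$.

\emph{By topology.} The sequence $(x_n)$ \emph{converges $k$-times in $X/G$ to
$z$} if there are sequences $(t^1_n),\dots,(t^k_n)$ in $G$ such that
$t_n^i\cdot x_n\to z$ for each $i$ and, for $i<j$ and each compact $K\subset G$,
the coset $t_n^j(t_n^i)^{-1}S_{x_n}$ is eventually disjoint from $K$. Let
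$N\in\{0,1,\dots,\infty\}$ be the supremum of these $k$, with $N=0$ if there are none.

\emph{By measure.} Fix a Haar measure $ds$ on $G$ and $f_0\in C_c(G)$ with
$0\le f_0\le1$ and $f_0(e)=1$. Normalise the Haar measure $\alpha_x$ on $S_x$ by
$\int f_0\,d\alpha_x=1$, and let $\nu_x$ be the corresponding quotient Haar
measure on $G/S_x$. The \emph{orbit measure} of $x$ is
\[
m_x(B)=\nu_x\{sS_x: s\cdot x\in B\}\in[0,\infty]\qquad(B\subset X\text{ Borel}).
\]
This is the quantity written $\nu_x(q_x(\phi_x^{-1}(B)))$ in \cite{AH}. It is
positive on every neighbourhood of $x$. We use the convention $0\cdot\infty=0$.

\emph{By representations.} Let $A=C_0(X)\rtimes G$. For $x\in X$ and
$\tau\in\hat G$, the formula
\[
\big(\Ind(x,\tau)(a)\eta\big)(s)=\int_G a(r,s\cdot x)\,\tau(r)\,\eta(r^{-1}s)\,dr
\qquad(a\in C_c(G\times X))
\]
defines an irreducible representation of $A$ on $L^2(G/S_x,\nu_x)$
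\cite[\S4]{W81}. Here and below, functions on $G/S_x$ are regarded as functions
on $G$. We write $M_L(\pi,(\pi_n))$ for the lower multiplicity of an irreducible
representation $\pi$ relative to a sequence $(\pi_n)$ \cite{A,AS}. Its
definition is recalled in \S\ref{sec:facts}.

\begin{thm}[Archbold--an Huef {\cite[Theorem 6.1]{AH}}]\label{thmA}
Suppose that $G\cdot z$ is locally closed and $S_z$ is compact. Call an open
neighbourhood $V$ of $z$ \emph{small} if $\{s\in G:s\cdot z\in V\}$ is relatively
compact. For an integer $k\ge1$ the following are equivalent.
\begin{enumerate}
\item The sequence $(x_n)$ converges $k$-times in $X/G$ to $z$.
\item $M_L(\Ind(z,1),(\Ind(x_n,1)))\ge k$.
\item $M_L(\Ind(z,\tau),(\Ind(x_n,\tau_n)))\ge k$ for some $\tau_n,\tau\in\hat G$.
\item There are $\tau_n,\tau\in\hat G$ with $\Ind(x_n,\tau_n)\to\Ind(z,\tau)$, and
for every such choice $M_L(\Ind(z,\tau),(\Ind(x_n,\tau_n)))\ge k$.
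\item $\liminf_n m_{x_n}(V)\ge k\,m_z(V)$ for every small $V$.
\item There is a real $R>k-1$ such that $\liminf_n m_{x_n}(V)\ge R\,m_z(V)$ for
every small $V$.
\item There is a decreasing base $(W_l)_{l\ge1}$ of compact neighbourhoods of $z$
such that $\liminf_n m_{x_n}(W_l)>(k-1)\,m_z(W_l)$ for every $l$.
\end{enumerate}
\end{thm}

\subsection*{Previous work}
Archbold and Deicke \cite{AD} introduced $k$-times convergence for transformation
groups and showed, for free actions, that it bounds multiplicity from below.
Archbold and an Huef proved the full equivalence for free actions of groups that
need not be abelian \cite{AHfree}. Hazlewood and an Huef extended that result to
principal groupoids \cite{HH}; see also \cite{H}. To my knowledge, the only
previous proof of Theorem~\ref{thmA} is the one in \cite{AH}.

The proofs in \cite{AHfree,HH,AH} share one plan. Given an upper bound $M$ for the
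measure ratios, they construct an element that acts as a rank-one projection in
the limit representation, and obtain the weak bound $M_L\le\lfloor M^2\rfloor$.
This is used to localise to an open invariant set in which the orbits have a
unique limit. There an excision lemma and a second trace estimate give
$M_L\le\lfloor M\rfloor$. The implication (7)$\Rightarrow$(1), although purely
dynamical, also relies on this machinery, and has separate arguments for finite
and infinite multiplicity. To handle stabilisers, \cite{AH} uses in addition
Williams's description of the topology of $\operatorname{Prim}A$ and the structure
theorem for locally compact abelian groups.

\subsection*{What is new}
We prove Theorem~\ref{thmA} with none of the steps just listed. There are three
inequalities.
\begin{itemize}
\item \emph{Topology bounds multiplicity} (Proposition~\ref{p1}). We use translates
of one vector, as in \cite{AD}, and take it continuous, as in \cite[\S3]{HH}.
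Averaging it over the stabiliser against the character deals with stabilisers and
characters at once. This replaces \S4 of \cite{AH}.
\item \emph{Multiplicity bounds measure} (Proposition~\ref{p2}). We test on an
elementary tensor $h\otimes f$. Its Hilbert--Schmidt norm factorises exactly, so
the sharp bound appears immediately. This is the main simplification, and it
replaces \S5 of \cite{AH}.
\item \emph{Measure bounds topology} (Proposition~\ref{p3}). We take a
\emph{maximal} family of sequences $(t_n^i)$ and apply Fatou's lemma. No
$C^*$-algebra and no uniqueness of limits is involved. This replaces the results
of \S3 and the case analysis in \S6 of \cite{AH}.
\end{itemize}
The two extra hypotheses of Theorem~\ref{thmA} serve only to ensure that small
neighbourhoods exist. We therefore also obtain the following extension.

\begin{thm}\label{thmB}
Make no assumption on $G\cdot z$ or on the compactness of $S_z$. Let $\rho$ be the
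supremum of the real $R\ge0$ such that $\liminf_n m_{x_n}(V)\ge R\,m_z(V)$ for all
open neighbourhoods $V$ of $z$. If $\tau_n=\tau=1$ for all $n$, or if
$\Ind(x_n,\tau_n)\to\Ind(z,\tau)$, then
\[
N=M_L(\Ind(z,\tau),(\Ind(x_n,\tau_n)))=\rho .
\]
\end{thm}

For non-compact $S_z$, the inequality $N\le M_L$ was known under an additional
null-boundary hypothesis \cite[Theorem 4.4]{AH}.

\section{Standard facts and notation}\label{sec:facts}

No result of \cite{AHfree,HH,AH} is used. Besides basic measure and operator theory
and the background recalled in this section, we quote two textbook theorems.
\begin{itemize}
\item \emph{Kadison transitivity} \cite[Theorem 5.2.2]{Mu}. If $\pi$ is an
irreducible representation, then any bounded operator $T$ agrees on any given
finite-dimensional subspace with some $\pi(a)$, and $a$ can be taken self-adjoint
if $T$ is.
\item \emph{Open mapping} \cite[\S2.6]{F}. If $G$ acts continuously and
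transitively on a locally compact Hausdorff space, then each map
$s\mapsto s\cdot y$ is open.
\end{itemize}

\subsection*{Averaging}
For $\varphi\in C_c(G)$ put $P_x\varphi(s)=\int_{S_x}\varphi(st)\,d\alpha_x(t)$, so
that $P_x\varphi\in C_c(G/S_x)$. Weil's formula, which defines $\nu_x$, says that
the image of the measure $\varphi\,ds$ on $G/S_x$ is $P_x\varphi\,d\nu_x$. That is,
\begin{equation}\label{weil}
\int_{G/S_x}F\,P_x\varphi\,d\nu_x=\int_GF(s)\varphi(s)\,ds
\qquad(F\text{ bounded Borel on }G/S_x).
\end{equation}
We write $S_n,\alpha_n,\nu_n,m_n,P_n$ for the objects attached to $x_n$, and
$S,\alpha,\nu,m,P$ for those attached to $z$.

Since $S_n\to S$, every cluster point of a sequence $t_n\in S_n$ lies in $S$.
Our normalisation is the usual continuous choice of Haar measures, so
$\int\varphi\,d\alpha_n\to\int\varphi\,d\alpha$ for $\varphi\in C_c(G)$
\cite[Lemma H.8]{W07}. Thus $P_n\varphi\to P\varphi$ pointwise, and the $\alpha_n$
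are uniformly bounded on each compact set. As $\varphi$ is uniformly continuous,
the $P_n\varphi$ are equicontinuous on compact sets. Hence
\begin{equation}\label{unif}
P_n\varphi\to P\varphi\quad\text{uniformly on compact subsets of }G.
\end{equation}

\subsection*{Multiplicity}
Let $\pi_n,\pi$ be irreducible representations of $A$, let $\xi$ be a unit vector
for $\pi$, and put $\omega=\langle\pi(\cdot)\xi,\xi\rangle$. For a weak$^*$
neighbourhood $\mathcal O$ of $\omega$, let $d_n(\mathcal O)$ be the supremum of the
sizes of finite orthonormal sets of vectors $\eta$ with
$\langle\pi_n(\cdot)\eta,\eta\rangle\in\mathcal O$. By definition,
\[
M_L(\pi,(\pi_n))=\inf_{\mathcal O}\,\liminf_n d_n(\mathcal O).
\]
This number does not depend on $\xi$, and it is positive exactly when
$\pi_n\to\pi$ in $\hat A$ \cite{AS}. Since $A$ is separable, $\omega$ has a
countable neighbourhood base in the state space. A diagonal choice therefore
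shows that $M_L(\pi,(\pi_n))\ge k$ if and only if there are orthonormal vectors
$\xi_n^1,\dots,\xi_n^k$, defined for all large $n$, with
\begin{equation}\label{vec}
\langle\pi_n(a)\xi_n^i,\xi_n^i\rangle\to\omega(a)\qquad(a\in A,\ 1\le i\le k).
\end{equation}

The following general inequality is due to Archbold and Spielberg
\cite[Theorem 4.3]{AS}. The earlier proofs quote it; we include a proof for
completeness. Hilbert--Schmidt norms take values in $[0,\infty]$.

\begin{lemma}
If $M_L(\pi,(\pi_n))\ge k$, then
$\liminf_n\|\pi_n(a)\|_{\HS}^2\ge k\,\|\pi(a)\|_{\HS}^2$ for all $a\in A$.
\end{lemma}

\begin{proof}
Take vectors as in \eqref{vec}, and adjoin a unit to $A$. Then \eqref{vec}
persists, and it gives $\|\pi_n(c)\xi_n^i\|\to\|\pi(c)\xi\|$ for all $c$. We claim
that
\[
\langle\pi_n(c)\xi_n^i,\xi_n^j\rangle\to\delta_{ij}\,\omega(c).
\]
This is clear for $c=1$, so assume $\omega(c)=0$, that is, $\pi(c)\xi\perp\xi$. By
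Kadison transitivity there is $d=d^*$ with $\pi(d)\xi=0$ and
$\pi(dc)\xi=\pi(c)\xi$. The claim follows, because
\[
|\langle\pi_n(c)\xi_n^i,\xi_n^j\rangle|
\le\|\pi_n(c-dc)\xi_n^i\|+\|c\|\,\|\pi_n(d)\xi_n^j\|\to0 .
\]

By transitivity again, any finite orthonormal set for $\pi$ has the form
$\pi(c_1)\xi,\dots,\pi(c_l)\xi$. By the claim, the Gram matrix $\Gamma_n$ of the
$kl$ vectors $\pi_n(c_p)\xi_n^i$ tends to the identity. Let $T_n$ be the operator
sending the standard basis of $\mathbb C^{kl}$ to these vectors. Then
$\|T_n\|^2=\|\Gamma_n\|\to1$, and
\[
\|T_n\|^2\,\|\pi_n(a)\|_{\HS}^2\ge\|\pi_n(a)T_n\|_{\HS}^2
=\sum_{i,p}\|\pi_n(ac_p)\xi_n^i\|^2\to k\sum_p\|\pi(a)\pi(c_p)\xi\|^2 .
\]
Now take the supremum over finite orthonormal sets.
\end{proof}

\section{Three inequalities}

In this section $G\cdot z$ need not be locally closed and $S$ need not be compact.
Let $\tau_n,\tau\in\hat G$, and put
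\[
\pi_n=\Ind(x_n,\tau_n),\qquad \pi=\Ind(z,\tau).
\]
Multiplying $a(r,x)$ by $\overline{\tau(r)}$ defines an automorphism of $A$.
Composing with it replaces $(\tau_n,\tau)$ by $(\tau_n\bar\tau,1)$, and affects
neither convergence nor multiplicity. \emph{So we assume in the proofs that
$\tau=1$.} Fix $h\in C_c(G)$ with $h\ge0$ and $\|Ph\|_{L^2(\nu)}=1$, and put
\[
\xi=Ph,\qquad \omega=\langle\pi(\cdot)\xi,\xi\rangle,\qquad \xi_n=P_n(\tau_nh).
\]

\begin{prop}\label{p1}
Suppose that $\tau_n=\tau=1$ for all $n$, or that $\pi_n\to\pi$. If $(x_n)$
converges $k$-times in $X/G$ to $z$, then $M_L(\pi,(\pi_n))\ge k$.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{char}
\sup\{|\tau_n(t)-1|:t\in S_n\cap L\}\to0\qquad\text{for every compact }L\ni e .
\end{equation}
Only the case $\pi_n\to\pi$ needs proof. In that case there are vector states
$\omega_n$ of $\pi_n$ with $\omega_n\to\omega$. If \eqref{char} fails, then along a
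subsequence there are $t_n\in S_n$ with $t_n\to t\in S$ and
$|\tau_n(t_n)-1|\ge\varepsilon>0$. Let $u_s$ $(s\in G)$ be the canonical unitary
multipliers of $A$. Then $u_{t_n}$ acts in $\pi_n$ as the scalar $\tau_n(t_n)$,
$u_t$ acts in $\pi$ as $1$, and $u_{t_n}a\to u_ta$ in norm for $a\in A$. So
\[
\tau_n(t_n)\,\omega_n(a)=\omega_n(u_{t_n}a)\to\omega(u_ta)=\omega(a).
\]
Taking $\omega(a)\ne0$ gives $\tau_n(t_n)\to1$, a contradiction.

Now write $\xi_n=\tau_ng_n$ on $G$, where
$g_n(s)=\int_{S_n}\tau_n(t)h(st)\,d\alpha_n(t)$. By \eqref{char} and \eqref{unif},
$g_n\to\xi$ uniformly on compact sets. By \eqref{weil},
\[
\|\xi_n\|^2=\int_Gg_nh\,ds\to\int_G\xi h\,ds=1 .
\]
Let $(t_n^1),\dots,(t_n^k)$ witness the $k$-times convergence, and put
$\xi_n^i(s)=\xi_n((t_n^i)^{-1}s)$. This function is supported in $t_n^iCS_n$, where
$C=\supp h$. These $k$ sets are disjoint for large $n$, because for $i<j$ the coset
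$t_n^j(t_n^i)^{-1}S_n$ eventually misses $CC^{-1}$. So the $\xi^i_n$ are eventually
orthogonal.

For $a\in C_c(G\times X)$, substitute $s\mapsto st_n^i$ in the inner product and
apply \eqref{weil}. The characters cancel, leaving
\begin{align*}
\langle\pi_n(a)\xi_n^i,\xi_n^i\rangle
&=\int_G\int_G a(r,st_n^i\cdot x_n)\,g_n(r^{-1}s)\,h(s)\,dr\,ds\\
&\to\int_G\int_G a(r,s\cdot z)\,\xi(r^{-1}s)\,h(s)\,dr\,ds=\omega(a).
\end{align*}
The limit holds because the integrands converge pointwise, are uniformly bounded,
and vanish outside a fixed compact set. Since $C_c(G\times X)$ is dense in $A$, the
vectors $\xi_n^i/\|\xi_n\|$ satisfy \eqref{vec}.
\end{proof}

\begin{prop}\label{p2}
If $M_L(\pi,(\pi_n))\ge k$, then $\liminf_n m_n(V)\ge k\,m(V)$ for every open set
$V\subset X$.
\end{prop}

\begin{proof}
Let $f\in C_c(X)$ with $0\le f\le 1_V$, and put $a(r,x)=h(r)f(x)$. By \eqref{weil},
$\pi_n(a)$ is convolution by $\xi_n$ on $G/S_n$ followed by multiplication by
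$f(s\cdot x_n)$. So it has the kernel $(s,v)\mapsto f(s\cdot x_n)\,\xi_n(sv^{-1})$,
and similarly for $\pi(a)$. The Hilbert--Schmidt norm, finite or not, is the $L^2$
norm of the kernel. Tonelli's theorem thus gives the classical product formula
\[
\|\pi_n(a)\|_{\HS}^2=\|\xi_n\|^2\int f^2\,dm_n,\qquad
\|\pi(a)\|_{\HS}^2=\int f^2\,dm .
\]
Since $|\xi_n|\le P_nh$, \eqref{weil} and \eqref{unif} give
$\|\xi_n\|^2\le\int_Gh\,P_nh\,ds\to1$. By the trace lemma,
\[
k\int f^2\,dm\le\liminf_n\|\pi_n(a)\|_{\HS}^2\le\liminf_n m_n(V).
\]
Let $f$ increase to $1_V$.
\end{proof}

\begin{prop}\label{p3}
If $N<\infty$, there are an open neighbourhood $U$ of $z$ and a constant
$\beta<\infty$ such that
\[
\liminf_n m_n(W)\le N\min\{m(W),\beta\}\qquad\text{for every compact }W\subset U .
\]
\end{prop}

\begin{proof}
Let $(t_n^1),\dots,(t_n^N)$ witness $N$-times convergence; the list is empty if
$N=0$. Let $(U_l)$ be a decreasing base of open neighbourhoods of $z$, and let
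$(K_l)$ be an increasing sequence of non-empty compact sets whose interiors cover
$G$. We claim that, for some $l$,
\begin{equation}\label{cover}
\{s\in G:s\cdot x_n\in U_l\}\subset\bigcup_{i=1}^N K_l\,t_n^i\,S_n
\end{equation}
for infinitely many $n$. Otherwise, for each $l$ the inclusion fails for all large
$n$. We can then choose $l(n)\to\infty$ so slowly that, for all large $n$, it fails
with $l=l(n)$. Let $t_n^{N+1}$ lie in the left side but not in the right. Then
$t_n^{N+1}\cdot x_n\to z$, and $t_n^{N+1}(t_n^i)^{-1}S_n$ misses $K_{l(n)}$ for
$i\le N$. This is $(N+1)$-times convergence, contrary to the definition of $N$.
So we may fix $l$ as in the claim, and put $U=U_l$ and $K=K_l$.

We use the usual Bruhat cut-off. Choose $\varphi\in C_c(G)$ with $\varphi\ge0$ and
$P\varphi\ge1$ on $K$, and put $b=\varphi/\max\{1,P\varphi\}$. Then $Pb\le1$
everywhere and $Pb=1$ on $K$. By \eqref{unif}, $c_n:=\min_KP_nb\to1$.

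Let $W\subset U$ be compact. Whenever \eqref{cover} holds, we have
$\sum_iP_nb((t_n^i)^{-1}s)\ge c_n$ for all $s$ with $s\cdot x_n\in W$. Integrate
over these $s$ with respect to $\nu_n$, translate by $t_n^i$, and apply
\eqref{weil}. This gives
\[
c_n\,m_n(W)\le\sum_{i=1}^N\int_G1_W(st_n^i\cdot x_n)\,b(s)\,ds
\qquad\text{for infinitely many }n .
\]
Since $W$ is closed, $\limsup_n1_W(st_n^i\cdot x_n)\le1_W(s\cdot z)$ for every $s$.
The integrands are dominated by $b$, so the reverse Fatou lemma yields
\[
\liminf_n m_n(W)\le N\int_G1_W(s\cdot z)\,b(s)\,ds .
\]
The last integral is at most $\beta:=\int_Gb\,ds$. It is also at most $m(W)$, by
\eqref{weil} and $Pb\le1$.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Assume (1). Proposition~\ref{p1} gives (2). In particular
$\Ind(x_n,1)\to\Ind(z,1)$, so Proposition~\ref{p1} also gives (4). Each of (2) and
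(4) trivially implies (3). Proposition~\ref{p2} gives (3)$\Rightarrow$(5), and
taking $R=k$ gives (5)$\Rightarrow$(6).

(6)$\Rightarrow$(7). This routine step is essentially as in \cite{AH}. The orbit
$G\cdot z$ is locally closed, hence locally compact. Let $O$ be a relatively compact
open neighbourhood of $e$ in $G$. By the open mapping theorem,
$O\cdot z=V_0\cap G\cdot z$ for some open $V_0\subset X$. Then
$\{s:s\cdot z\in V_0\}=OS$ is relatively compact, as $S$ is compact. So every open
neighbourhood $V\subset V_0$ of $z$ is small and has $0<m(V)<\infty$.

Such a $V$ is the union of an increasing sequence of open neighbourhoods $V'$ of
$z$ with compact closure in $V$. Since $R>k-1$, one of them satisfies
$R\,m(V')>(k-1)\,m(V)$. For $W=\overline{V'}$ we get
\[
\liminf_nm_n(W)\ge R\,m(V')>(k-1)\,m(W).
\]
So the compact neighbourhoods satisfying this strict inequality form a base at $z$,
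and we can extract a decreasing countable base from them.

(7)$\Rightarrow$(1). If (1) fails, then $N\le k-1$. Take $U$ from
Proposition~\ref{p3} and $l$ with $W_l\subset U$. Then
$\liminf_nm_n(W_l)\le(k-1)\,m(W_l)$, contradicting (7).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Propositions~\ref{p1} and \ref{p2} give $N\le M_L(\pi,(\pi_n))\le\rho$. To prove
$\rho\le N$, assume $N<\infty$ and take $U$ and $\beta$ from Proposition~\ref{p3}.
Let $R>0$ be as in the definition of $\rho$. For every open neighbourhood $V$ of
$z$ with compact closure in $U$,
\[
R\,m(V)\le\liminf_nm_n(\overline V)\le N\min\{m(U),\beta\}.
\]
Letting $V$ increase to $U$ gives $R\,m(U)\le N\min\{m(U),\beta\}$. Hence
$m(U)<\infty$. Since $m(U)>0$, it follows that $R\le N$.
\end{proof}

\end{document}
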